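\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\defemph}[1]{\textbf{\emph{#1}}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\lthen}{\Rightarrow}
\newcommand{\liff}{\Leftrightarrow}
\newcommand{\all}[1]{\forall #1.\,}
\newcommand{\some}[1]{\exists #1.\,}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\inh}[1]{\lVert #1\rVert}
\newcommand{\rto}{\rightsquigarrow}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{S}}
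\newcommand{\Eff}{\mathsf{Eff}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\IZF}{\mathsf{IZF}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\axC}{\textup{(C)}}
\newcommand{\axR}{\textup{(R)}}
\newcommand{\axT}{\textup{(T)}}

\title{Oracle computations from countable sums of sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every subtopos of the effective topos consists of the sheaves for an oracle. We characterize these toposes by a condition that does not mention computation: a topos with natural numbers is a non-degenerate subtopos of the effective topos if, and only if, its double-negation sheaves form the category of sets and every object is a quotient of a countable sum of such sheaves. A version of the theorem holds over any base topos with natural numbers. The proof derives Markov's principle and the existence of a complete oracle from the covering condition.
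The same argument works in the intuitionistic set theory $\IZF$, where it extends Troelstra's characterization of realizability from arithmetic to set theory: a single sentence axiomatizes the sentences that $\IZF$ proves to be realizable. We also axiomatize realizability relative to all oracles. As an application, we show that a non-Boolean subtopos of the effective topos that satisfies countable choice must satisfy the uniformity principle.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The subtoposes of the effective topos are the universes of computation relative to an oracle. Takayuki Kihara~\cite{kihara} described them by games, and Danel Ahman and Andrej Bauer~\cite{AB} by oracle modalities. Both descriptions start from Turing machines and arrive at a topos. We ask the converse question: how does one recognize that a given universe of constructive mathematics is computation relative to an oracle? The known characterizations of realizability toposes do not answer it, as they rest on projective objects, Church's thesis or uniformity, all of which may fail in a subtopos.

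Our answer is a covering condition, namely that every type be the image of a \emph{countable sum of sheaves}. In Section~\ref{sec:sums} we study it in type theory, together with a regularity condition that is automatic over the category of sets. A diagonal argument shows that the two conditions imply Markov's principle and a strong form of induction. They also produce a \emph{complete oracle}, relative to which every valid implication is witnessed by a Turing machine.

In Section~\ref{sec:toposes} we deduce a recognition theorem in the style of Giraud. \emph{A topos with natural numbers is a non-degenerate subtopos of the effective topos if, and only if, its $\neg\neg$-sheaves form the category of sets and every object is a quotient of a countable sum of $\neg\neg$-sheaves.} The effective topos is the largest such topos, which determines it without reference to a model of computation. We then show that choice principles force the oracle to be of a simple kind.

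In Section~\ref{sec:sets} we pass from toposes to set theory, with its unbounded quantifiers. Troelstra's characterization theorem~\cite{troelstra} says that Heyting arithmetic proves a sentence to be realizable precisely when the sentence follows from the extended Church's thesis. We prove the corresponding theorem for McCarty's realizability for $\IZF$, with one sentence in place of the thesis, and a second one for realizability relative to all oracles. Both remain valid over any additional axiom, so they also cover realizability as verified in $\mathsf{ZF}$ or $\mathsf{ZFC}$.

\section{Type-theoretic background}
\label{sec:background}

Until the end of Section~\ref{sec:sums} we work in the extensional type theory of a topos with natural numbers. There is an impredicative type $\Prop$ of propositions, and we have function extensionality, propositional extensionality and unique choice. We assume no other form of choice. The arguments may equally be read in $\IZF$, with sets as types and $\pow 1$ as $\Prop$.

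A \defemph{modality} is a monotone, inflationary and idempotent map $j : \Prop \to \Prop$. A proposition $p$ is \defemph{dense} when $jp$ holds, and \defemph{stable} when $jp \lthen p$. A type is \defemph{separated} when its equality is stable. A type $X$ is a \defemph{sheaf} when the constant-function map $X \to (p \to X)$ is a bijection for every dense~$p$.

We use the following standard facts~\cite{AB,MM} without comment. Stable propositions are closed under $\land$, $\forall$, and implications with a stable conclusion. They determine~$j$, and they form a sheaf $\Prop_j$. Sheaves are separated, and are closed under products and under subtypes defined by stable predicates. In particular, the type
\[
  \Theta := \NN \to \Prop_j
\]
of \defemph{stable sets of numbers} is a sheaf. For $\theta : \Theta$ we write $\inh{\theta} := \some{n} n \in \theta$. This proposition need not be stable.

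We fix a primitive recursive bijection $\pair{-,-} : \NN \times \NN \to \NN$ and write $e \cdot n$ for Kleene application. A formula $e \cdot n \in \xi$ includes the assertion that $e \cdot n$ is defined. For sets of numbers $\theta$ and $\xi$ let
\begin{gather*}
  \theta \times \xi := \{\pair{m,n} \mid m \in \theta \land n \in \xi\},
  \qquad
  \theta + \xi := (\{0\} \times \theta) \cup (\{1\} \times \xi),
  \\
  \theta \rto \xi := \{e \mid \all{n \in \theta} e \cdot n \in \xi\}.
\end{gather*}

\section{Countable sums of sheaves}
\label{sec:sums}

A \defemph{countable sum of sheaves} is a type $\sum_{n : \NN} S_n$ in which every $S_n$ is a sheaf. Throughout this section $j$ is a modality that satisfies the axioms of \defemph{covering} and \defemph{regularity}:
\begin{itemize}
\item[\axC] For every type $X$ there is a surjection $q : \sum_{n : \NN} S_n \to X$ from a countable sum of sheaves.
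\item[\axR] For every sheaf $S$, the proposition ``$S$ is inhabited'' is stable.
\end{itemize}

\begin{example}
  In the effective topos both axioms hold for $j = \neg\neg$. The countable sums of sheaves are the partitioned assemblies, with $S_n$ the set of elements whose realizer is~$n$.
\end{example}

The last part of the next lemma is a form of \emph{Shanin's principle}.

\begin{lemma}
  \label{lem:basic}\leavevmode
  \begin{enumerate}
  \item If $\chi$ is a stable predicate on a sheaf $S$, then $\some{s : S} \chi\,s$ is stable.
  \item The proposition $\bot$ is stable. Hence decidable propositions are stable, and $\NN$ is separated.
  \item If $A$ is separated and $\varphi : A \to \Prop$, then there is $\theta : A \to \Theta$ such that $\all{a} \varphi\,a \liff \inh{\theta\,a}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For the first claim apply \axR{} to the sheaf $\{s : S \mid \chi\,s\}$. For the second one cover the empty type and apply \axR{} to the empty sheaf $S_0$. For the third one let $q$ cover $\{a : A \mid \varphi\,a\}$ and put $\theta\,a := \{n \mid \some{s : S_n} q(n,s) = a\}$, which is stable by the first claim.
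\end{proof}

A \defemph{certificate} for a predicate $\varphi : A \to \Prop$ is a map $G : \NN \to A \to \Prop_j$ such that $G\,n\,a \lthen \varphi\,a$ for all $n$ and~$a$. We read $G\,n\,a$ as ``the number $n$ is evidence of $\varphi\,a$''. The main step is to apply \axC{} to the type of all certificates, which supplies them with numerical codes.

\begin{lemma}
  \label{lem:universal}
  Every predicate $\varphi : A \to \Prop$ has a \defemph{universal} certificate $U$, which means that for every certificate $G$ there is $c : \NN$ such that $\all{n, a} G\,n\,a \lthen U\,\pair{c,n}\,a$.
\end{lemma}

\begin{proof}
  Let $q$ be a surjection from $\sum_c S_c$ onto the type of certificates for $\varphi$, and define
  \[
    U\,\pair{c,n}\,a := \some{s : S_c} q(c,s)\,n\,a .
  \]
  This is stable by Lemma~\ref{lem:basic}, and it implies $\varphi\,a$. Every certificate has the form $q(c,s)$, and then $c$ is as required.
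\end{proof}

\subsection{Induction and Markov's principle}

A code may be applied to itself, as in the proof of Kleene's recursion theorem.

\begin{theorem}
  \label{thm:lfp}
  Let $F$ be a monotone operator on $A \to \Prop$ that takes stable predicates to stable predicates. Then its least fixed point is stable.
\end{theorem}

\begin{proof}
  Let $\mu$ be the least fixed point and $U$ a universal certificate for it. Put $G\,n := F(U\,\pair{n,n})$. This predicate is stable, and $G\,n \subseteq F\mu = \mu$, so $G$ is a certificate for~$\mu$. Hence there is $c$ with $G\,n \subseteq U\,\pair{c,n}$ for all~$n$. At $n = c$ we get $F(U\,\pair{c,c}) \subseteq U\,\pair{c,c}$. Therefore $\mu \subseteq U\,\pair{c,c} \subseteq \mu$.
\end{proof}

For instance, the accessible part of any relation is stable, so induction for stable predicates entails induction for all predicates. This is a form of the Markov induction that Andrew Swan~\cite{swan} takes as an axiom. We also obtain Markov's principle, with $j$ in place of $\neg\neg$.

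\begin{corollary}
  \label{cor:markov}
  For every $\alpha : \NN \to \{0,1\}$ the proposition $\some{n} \alpha\,n = 1$ is stable. Consequently, $\Theta$ is closed under $\times$, $+$ and~$\rto$.
\end{corollary}

\begin{proof}
  The operator $F\,\chi\,k := (\alpha\,k = 0 \lthen \chi(k+1))$ preserves stability. Its least fixed point $\mu$ satisfies $\mu\,k \liff \some{n \geq k} \alpha\,n = 1$. Indeed, the right-hand side is a prefixed point because $\alpha\,k = 0$ is decidable, and it implies $\mu\,k$ by induction on $n - k$. By Theorem~\ref{thm:lfp}, $\mu\,0$ is stable.

  It follows that ``$e \cdot n$ is defined'' is stable, which gives closure under $\rto$. Closure under $\times$ and $+$ needs only decidable case distinctions.
\end{proof}

\subsection{A complete oracle}

An \defemph{oracle} is a map $G : \NN \to \Theta \to \Prop_j$, and we write $\xi \in G\,n$ for $G\,n\,\xi$. This is the internal form of an extended Weihrauch predicate~\cite{bauer}. A query consists of a public part $n$ and a \defemph{secret} $\xi \in G\,n$, and any element of $\xi$ is an answer. Following~\cite[\S5]{AB}, for $\theta : \Theta$ let $\Or_G\,\theta$ be the least set of numbers such that
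\begin{equation}
  \label{eq:O}
  \begin{aligned}
    m \in \theta &\;\lthen\; \pair{0,m} \in \Or_G\,\theta, \\
    \bigl(\some{\xi \in G\,b} c \in (\xi \rto \Or_G\,\theta)\bigr) &\;\lthen\; \pair{1,\pair{b,c}} \in \Or_G\,\theta .
  \end{aligned}
\end{equation}
Its elements encode well-founded oracle computations whose results lie in~$\theta$. We say that $G$ is \defemph{solvable} when $\xi \in G\,n$ implies $\inh{\xi}$. Thus the solvable oracles are the certificates for the predicate $\inh{-}$ on~$\Theta$.

\begin{lemma}
  \label{lem:O}
  The set $\Or_G\,\theta$ is stable. If $G$ is solvable, then $\inh{\Or_G\,\theta} \liff \inh{\theta}$.
\end{lemma}

\begin{proof}
  The operator given by~\eqref{eq:O} preserves stability: the shape of a number is decidable, $\rto$ preserves stability, and $\xi$ ranges over a sheaf. So Theorem~\ref{thm:lfp} applies.

  Suppose $G$ is solvable. We show by induction that $x \in \Or_G\,\theta$ implies $\inh{\theta}$. This is immediate for the first clause. For the second one there is some $d \in \xi$, and we use the induction hypothesis at $c \cdot d$. The converse follows from the first clause.
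\end{proof}

The next lemma will let us compare these constructions with the same ones performed among sheaves.

\begin{lemma}
  \label{lem:absolute}
  The values of $\theta \times \xi$, $\theta + \xi$, $\theta \rto \xi$ and $\Or_G\,\theta$ do not change if their definitions are read modally, that is, with $j$ inserted before every $\lor$ and $\exists$, and with the least solution of~\eqref{eq:O} taken among stable sets.
\end{lemma}

\begin{proof}
  The disjunctions and existential statements in question are already stable, as we have just seen. The least solution of~\eqref{eq:O} is stable, so it is also the least stable solution.
\end{proof}

An oracle $U$ is \defemph{complete} when it is solvable, and for every solvable $G$ there is $e$ such that $\xi \in G\,n$ implies $e \cdot n \in \Or_U\,\xi$.

\begin{theorem}
  \label{thm:complete}
  There is a complete oracle. If $U$ is complete, $I$ is a sheaf and $\theta, \xi : I \to \Theta$, then
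  \begin{equation}
    \label{eq:complete}
    \bigl(\all{i} \inh{\theta_i} \lthen \inh{\xi_i}\bigr)
    \;\liff\;
    \some{e} \all{i} e \in (\theta_i \rto \Or_U\,\xi_i).
  \end{equation}
\end{theorem}

\begin{proof}
  Let $U$ be a universal certificate for $\inh{-}$. Given a solvable $G$, take $c$ with $G\,n \subseteq U\,\pair{c,n}$ for all~$n$. Let $r$ be an index of $d \mapsto \pair{0,d}$. Then an index of $n \mapsto \pair{1,\pair{\pair{c,n},r}}$ witnesses completeness.

  Now let $U$ be any complete oracle. The implication from right to left in~\eqref{eq:complete} follows from Lemma~\ref{lem:O}. For the other one define
  \[
    \zeta \in G\,n \;:\liff\; \some{i : I} n \in \theta_i \land \zeta = \xi_i .
  \]
  This is stable by Lemma~\ref{lem:basic}, and the left-hand side of~\eqref{eq:complete} says that $G$ is solvable. Completeness provides~$e$.
\end{proof}

\subsection{Uniformity and Church's thesis}

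An oracle $G$ has \defemph{no secrets} when every $G\,n$ has at most one element. Such an oracle is just a partial multi-valued function. The \defemph{uniformity principle} states that, for every inhabited sheaf $S$ and every $\rho : S \to \NN \to \Prop$,
\[
  (\all{s} \some{m} \rho\,s\,m) \lthen \some{m} \all{s} \rho\,s\,m .
\]
It implies Troelstra's uniformity principle, in which $S$ is replaced by $\NN \to \Prop$, because by Lemma~\ref{lem:basic} this type is a quotient of the inhabited sheaf $\NN \to \Theta$.

\begin{lemma}
  \label{lem:uniformity}
  If some complete oracle has no secrets, then the uniformity principle holds.
\end{lemma}

\begin{proof}
  Let $U$ be such an oracle, let $s_0 : S$, and suppose $\all{s} \some{m} \rho\,s\,m$. Use Lemma~\ref{lem:basic} to write $\rho\,s\,m \liff \inh{\theta(s,m)}$, and put $\xi_s := \{\pair{m,k} \mid k \in \theta(s,m)\}$. It suffices to show that $\bigcap_s \xi_s$ is inhabited. Every $\xi_s$ is inhabited, so~\eqref{eq:complete}, with the constant family $\{0\}$ on the left, yields a number $x = e \cdot 0$ that lies in every $\Or_U\,\xi_s$.

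  We show by induction on $x \in \Or_U\,\xi_{s_0}$ that, if $x$ lies in every $\Or_U\,\xi_s$, then $\bigcap_s \xi_s$ is inhabited. If $x = \pair{0,m}$ then $m$ is in the intersection. If $x = \pair{1,\pair{b,c}}$, then $U\,b$ has exactly one element $\zeta$, and there is $d \in \zeta$. Then $c \cdot d$ lies in every $\Or_U\,\xi_s$, and the induction hypothesis applies.
\end{proof}

The extreme case is that no oracle is needed. We call it \defemph{Church's thesis for oracles}:
\begin{itemize}
\item[\axT] The empty oracle is complete. Equivalently, for every solvable $G$ there is $e$ such that $\xi \in G\,n$ implies $e \cdot n \in \xi$.
\end{itemize}

\begin{proposition}
  \label{prop:unique}
  At most one modality satisfies \axC, \axR{} and \axT.
\end{proposition}

\begin{proof}
  Suppose $j$ and $k$ do, so that both satisfy the uniformity principle. Cover $\Prop_k$ by a countable sum of $j$-sheaves. By uniformity for $k$ one summand suffices, so there is a surjection $q : S \to \Prop_k$ from a $j$-sheaf. In the same way there is a surjection $r : T \to S$ from a $k$-sheaf. Write $q\,s \liff \inh{\theta\,s}$, where each $\theta\,s$ is $j$-stable.

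  The type $\{t : T \mid q(r\,t)\}$ is an inhabited $k$-sheaf. By uniformity for $k$ there is one $n$ that belongs to $\theta(r\,t)$ for all of its elements~$t$. Hence $q\,s \liff n \in \theta\,s$ for all $s$, and so every $k$-stable proposition is $j$-stable. By symmetry $j = k$.
\end{proof}

\section{Subtoposes of the effective topos}
\label{sec:toposes}

We recall what we need of tripos theory~\cite{HJP,pitts,oosten-book}. Let $\BB$ be a topos with a natural numbers object~$N_\BB$. The \defemph{effective tripos} preorders the maps $I \to \pow N_\BB$ by
\[
  \theta \vdash \xi \quad\text{when}\quad \BB \models \some{e} \all{i} e \in (\theta_i \rto \xi_i).
\]
Its partial equivalence relations form the topos $\Eff(\BB)$. The constant objects form a subtopos equivalent to $\BB$, which corresponds to the closure operator $\theta \mapsto \{n \mid \theta \text{ is inhabited}\}$. Hyland's effective topos~\cite{hyland} is $\Eff := \Eff(\Set)$, where $\Set$ satisfies the axiom of choice.

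An \defemph{oracle in $\BB$} is a map $g : N_\BB \to \pow\pow N_\BB$. It is \defemph{consistent} when $\BB$ validates that every member of every $g\,n$ is inhabited. Define $\Or_g$ by~\eqref{eq:O}, and let $\theta \vdash_g \xi$ mean $\theta \vdash \Or_g \circ \xi$. This is again a tripos. Its topos $\Eff_g(\BB)$ is a subtopos of $\Eff(\BB)$, and it contains $\BB$ when $g$ is consistent.

We also use a theorem of Andrew Pitts~\cite{pitts}. Suppose a functor $F : \BB \to \EE$ between toposes preserves finite limits, and every object of $\EE$ is a subquotient of some~$FI$. Then $\EE$ is equivalent to the category of partial equivalence relations of $\Sub_\EE(F{-})$, by an equivalence that identifies $F$ with the constant objects functor.

Now let $\EE$ be a topos with a natural numbers object $N$ and a modality~$j$. Let $\BB$ be the subtopos of sheaves, with inclusion $\nabla$ and sheafification $a$, so that $N_\BB = aN$. A map $P \to \Gamma$ is a family of sheaves precisely when it is the pullback along $\Gamma \to \nabla a\Gamma$ of a map between sheaves. Thus the countable sums of sheaves are the objects
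\begin{equation}
  \label{eq:pullback}
  N \times_{\nabla N_\BB} \nabla I, \qquad \text{for } I \to N_\BB \text{ in } \BB .
\end{equation}

\begin{theorem}
  \label{thm:recognition}
  The following are equivalent:
  \begin{enumerate}
  \item $\EE$ is equivalent to a subtopos of $\Eff(\BB)$ containing $\BB$, compatibly with the inclusions of~$\BB$.
  \item $\EE$ is so equivalent to $\Eff_u(\BB)$, for a consistent oracle $u$ in~$\BB$.
  \item The following conditions hold:
    \begin{enumerate}[(a)]
    \item every object of $\EE$ is a quotient of a countable sum of sheaves,
    \item $\nabla$ preserves epimorphisms, and
    \item the terminal object has no proper dense subobject.
    \end{enumerate}
  \end{enumerate}
\end{theorem}

\begin{proof}
  The second statement implies the first one.

  Assume the first statement. We begin by checking the three conditions in $\Eff(\BB)$ itself. There $N$ is the subobject of $\nabla N_\BB$ represented by $n \mapsto \{n\}$, and an object $(X, {\approx})$ is a quotient of~\eqref{eq:pullback} for $I = \{(n,x) \mid n \in [x \approx x]\}$. The functor $\nabla$ preserves epimorphisms because existential quantification in the tripos is given by unions. A subterminal object $\theta$ is dense when $\BB$ validates that $\theta$ is inhabited, and then $\top \vdash \theta$. Next, the reflection of $\Eff(\BB)$ onto $\EE$ preserves finite limits, epimorphisms and natural numbers, and it fixes the objects of $\EE$. So (a) and (b) pass to~$\EE$. So does (c), since a subterminal object of $\EE$ is one of $\Eff(\BB)$, with the same reflection in~$\BB$.

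  Assume the third statement. We first verify \axR{} and \axC{} in the internal language of~$\EE$. A family of sheaves $P \to \Gamma$ is a pullback of $\nabla aP \to \nabla a\Gamma$. By (b), $\nabla$ preserves images, so the image of $P \to \Gamma$ is a pullback of a monomorphism between sheaves, and is therefore closed. This is~\axR.

  For a type without parameters, \axC{} is condition~(a). As in Lemma~\ref{lem:basic} it follows that $N$ is separated, so that~\eqref{eq:pullback} is a subobject of $\nabla I$. For a type $X \to \Gamma$ with parameters, we may pull back along an epimorphism onto $\Gamma$, because we use \axC{} only to prove propositions. By (a) we may thus assume that $\Gamma$ is separated. Cover the total space $X$ by $\sum_n S_n$. The part of $S_n$ that lies over $\gamma : \Gamma$ is a stable subtype, hence a sheaf, and these parts cover~$X_\gamma$.

  Section~\ref{sec:sums} now applies in $\EE$. Moreover, for types without parameters the covers are given globally. Hence the map $\theta$ in Lemma~\ref{lem:basic} is a morphism of $\EE$ whenever $\varphi$ is, and the complete oracle $U$ of Theorem~\ref{thm:complete} is a global element.

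  The sheaf $\Theta$ is the power object of $N_\BB$ in $\BB$, and $U$ extends along $N \to \nabla N_\BB$ to an oracle $u$ in~$\BB$. It is consistent because $U$ is solvable. The logic of $\BB$ is the modal reading of the logic of~$\EE$. In it, quantifiers over $N_\BB$ may be restricted to the dense subobject $N$, on which the primitive recursive functions of the two toposes agree. By Lemma~\ref{lem:absolute}, the operations $\rto$ and $\Or_u$ of $\BB$ are the operations $\rto$ and $\Or_U$ on~$\Theta$.

  Consider the maps, natural in $I$,
  \[
    \BB(I, \pow N_\BB) = \EE(\nabla I, \Theta) \longrightarrow \Sub_\EE(\nabla I),
    \qquad \theta \mapsto \inh{\theta}.
  \]
  They are surjective by Lemma~\ref{lem:basic}. By Theorem~\ref{thm:complete}, $\inh{\theta} \leq \inh{\xi}$ holds precisely when the sentence $\some{e} \all{i} e \in (\theta_i \rto \Or_U\,\xi_i)$ is true in~$\EE$. By (c) this happens precisely when the sentence is dense, that is, when $\theta \vdash_u \xi$. So $\Sub_\EE(\nabla{-})$ is equivalent to the tripos of~$u$. Every object is a subquotient of some $\nabla I$, and Pitts's theorem gives $\EE \simeq \Eff_u(\BB)$.
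\end{proof}

The proof shows that any global complete oracle may serve as~$u$. Over sets only the covering condition remains.

\begin{theorem}
  \label{thm:giraud}
  A topos $\EE$ with natural numbers is equivalent to a non-degenerate subtopos of $\Eff$ if, and only if, its $\neg\neg$-sheaves form a category equivalent to $\Set$ and every object is a quotient of a countable sum of $\neg\neg$-sheaves. The subtopos is then unique.
\end{theorem}

\begin{proof}
  Double negation is the largest non-trivial modality in $\Eff$~\cite{hyland}. So every non-degenerate subtopos contains $\Set$ as its $\neg\neg$-sheaves, and Theorem~\ref{thm:recognition} gives the covers.

  Conversely, we need to check (b) and (c). The former holds because epimorphisms split in $\Set$. For the latter, let $X$ be an object with $aX \neq \emptyset$, and cover it by~\eqref{eq:pullback}. Then $I \neq \emptyset$. An element of $I$ lies over some number $n$, and together with the numeral $n : 1 \to N$ it gives a global element of~$X$. In particular, a dense subterminal object is terminal.

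  For uniqueness, note that $\EE$ determines $\nabla$ up to isomorphism, since every autoequivalence of $\Set$ is isomorphic to the identity. Hence $\EE$ determines the preorder $\inh{\theta} \leq \inh{\xi}$ on maps $I \to \pow\NN$. In $\Eff_u$ the subobject $\inh{\theta}$ is the one represented by $\theta$, because this is so in $\Eff$ and sheafification preserves the construction. The preorder is therefore $\vdash_u$, which determines the subtopos.
\end{proof}

\begin{corollary}
  Among the toposes that satisfy the conditions of Theorem~\ref{thm:giraud}, the effective topos is, up to equivalence, the only one that contains all of them as subtoposes.
\end{corollary}

\begin{proof}
  It contains them by the theorem. If $\Eff_u$ has a subtopos equivalent to $\Eff$, then by uniqueness that subtopos is all of $\Eff$.
\end{proof}

\subsection{Choice and determinism}
\label{sec:choice}

Many oracle realizability models refute countable choice, see for instance the discussion in~\cite{KKKN}. The universal certificate provides a general reason. By \defemph{choice over $D \subseteq \NN$} we mean the internal statement that every total relation from $D$ to $\NN$ contains a function. We regard a partial function $f$ as the oracle with values $\{\{f\,n\}\}$ on its domain and $\emptyset$ elsewhere.

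\begin{theorem}
  \label{thm:choice}
  Let $\EE$ be a non-Boolean subtopos of $\Eff$.
  \begin{enumerate}
  \item If $\EE$ satisfies choice over $\NN$, then it is given by an oracle with no secrets, and it satisfies the uniformity principle.
  \item $\EE$ satisfies choice over all stable subsets of $\NN$ if, and only if, it is given by a partial function.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $U$ be the global universal certificate for $\inh{-}$, and $u$ the corresponding oracle in $\Set$.

  We claim that no $u\,x$ contains two distinct singletons $\{m\}$ and $\{m'\}$. Otherwise they would define a map $p \mapsto \xi_p$ from $\Prop_{\neg\neg} \cong \nabla 2$ to $\Theta$ such that $\xi_p \in U\,x$ and $\xi_p = \{m \mid p\} \cup \{m' \mid \neg p\}$. As $\xi_p$ is inhabited, every stable $p$ would be decidable. By Lemma~\ref{lem:basic} and Corollary~\ref{cor:markov} every proposition would then be stable, and $\EE$ would be Boolean.

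  Let $D := \{n \mid u\,n \neq \emptyset\}$. For $n \in D$ and $c \in \NN$ choose $\xi_{n,c} \in u\,n$ in $\Set$ as follows. If $u\,\pair{c,c}$ contains a singleton $\{m\}$ and some member of $u\,n$ omits $m$, take such a member. Otherwise take any member. Then
  \begin{equation}
    \label{eq:diagonal}
    \{m\} \in u\,\pair{c,c} \land m \in \xi_{n,c} \;\lthen\; m \in \textstyle\bigcap u\,n .
  \end{equation}
  This is an inclusion between stable predicates, so it also holds in~$\EE$.

  We argue in $\EE$. Let $n \in D$. Every $\xi_{n,c}$ is inhabited, so choice gives $f : \NN \to \NN$ with $f\,c \in \xi_{n,c}$ for all~$c$. The oracle $k \mapsto \{\{f\,k\}\}$ is solvable, so there is $c$ with $\{f\,k\} \in U\,\pair{c,k}$ for all~$k$. By~\eqref{eq:diagonal}, $f\,c \in \bigcap u\,n$.

  Thus the oracle $h$ with values $\{\bigcap u\,n\}$ on $D$, and $\emptyset$ elsewhere, is solvable. It is complete: if $G\,n \subseteq U\,\pair{c,n}$, then an answer of $h$ to the query $\pair{c,n}$ lies in every member of $G\,n$. So $\EE = \Eff_h$, and Lemma~\ref{lem:uniformity} gives uniformity.

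  If choice also holds over $D$, then the object of maps $f : D \to \NN$ with $\all{n \in D} f\,n \in \bigcap u\,n$ is inhabited. It has a global element, by the proof of Theorem~\ref{thm:giraud}. This is a partial function, and it is complete for the same reason as~$h$. Conversely, the subtopos given by a partial function is the realizability topos of computation relative to that function~\cite{FvO}. There the stable subsets of $\NN$ are partitioned assemblies, and these are internally projective~\cite{oosten-book}.
\end{proof}

\begin{example}
  The \emph{basic} subtoposes of Sori Lee and Jaap van Oosten~\cite{LvO} are given by constant oracles $g\,n = \mathcal{A}$. If some number lies in all members of $\mathcal{A}$, the subtopos is $\Eff$. Otherwise the uniformity principle fails for the sheaf $\nabla\mathcal{A}$, unless the subtopos is degenerate. So no basic subtopos strictly between $\Set$ and $\Eff$ satisfies countable choice.
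\end{example}

\section{Realizability for set theory}
\label{sec:sets}

We now work in $\IZF$, formulated with Collection and $\in$-induction. Here a modality is a set, and \axC, \axR{} and \axT{} are single formulas with the free variable~$j$. We first recall two interpretations of $\IZF$ in itself.

Given a modality $j$, define by $\in$-recursion
\[
  a \in^j b :\liff j(\some{c \in b} a =^j c),
  \qquad
  a =^j b :\liff (\all{c \in a} c \in^j b) \land (\all{c \in b} c \in^j a).
\]
The \defemph{modal translation} $\varphi^j$ uses these as atomic formulas and places $j$ before $\bot$, $\lor$ and~$\exists$. When $\varphi^j$ holds we say that $\varphi$ holds in~$V^j$. Every $\varphi^j$ is stable and \defemph{invariant}, meaning that it respects $=^j$. Bounded quantifiers translate to $\forall x \in a$ and $j\,\exists x \in a$.

The theorems of $\IZF$ hold in $V^j$. This is the argument of Friedman~\cite{friedman} for $\neg\neg$, and in general an instance of Heyting-valued semantics~\cite{grayson}. Explicitly, pairs, unions, power sets and $\omega$ in $V^j$ are given by the same operations in~$V$. For power sets, note that a subset $b$ of $a$ in $V^j$ satisfies $b =^j \{x \in a \mid x \in^j b\}$. Separation is witnessed by $\{x \in a \mid \varphi^j\}$, Collection follows from Collection over $\{x \in a \mid \some{y} \varphi^j\}$, and $\in$-induction follows from $\in$-induction.

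The second interpretation is McCarty's realizability~\cite{mccarty}. A \defemph{name} is a set of pairs $(n,c)$, where $n \in \omega$ and $c$ is a name. We put $a(c) := \{n \mid (n,c) \in a\}$. To a formula $\varphi$ with names as parameters McCarty assigns a set of realizers $\sem{\varphi} \subseteq \omega$. It is defined by the following clauses, with $\simeq$ read as equality, $\Or$ as the identity, and $c$ ranging over names:
\begin{equation}
  \label{eq:clauses}
  \begin{gathered}
    \sem{a \in b} \simeq \Or\bigl(\textstyle\bigcup_c b(c) \times \sem{a = c}\bigr), \\
    \sem{a = b} \simeq \textstyle\bigcap_c (a(c) \rto \sem{c \in b}) \times \bigcap_c (b(c) \rto \sem{c \in a}), \\
    \sem{\bot} \simeq \Or\,\emptyset, \qquad
    \sem{\varphi \land \chi} \simeq \sem{\varphi} \times \sem{\chi}, \qquad
    \sem{\varphi \lor \chi} \simeq \Or(\sem{\varphi} + \sem{\chi}), \\
    \sem{\varphi \lthen \chi} \simeq \sem{\varphi} \rto \sem{\chi}, \qquad
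    \sem{\all{x} \varphi} \simeq \textstyle\bigcap_c \sem{\varphi(c)}, \qquad
    \sem{\some{x} \varphi} \simeq \Or\bigl(\bigcup_c \sem{\varphi(c)}\bigr).
  \end{gathered}
\end{equation}
A \defemph{program} is a numeral $p$, and it \defemph{realizes} $\varphi$ when $p \cdot 0 \in \sem{\varphi}$. McCarty's soundness theorem gives, for every theorem of $\IZF$, a program that provably realizes it. From now on $\theta \simeq \xi$ means that there are numerals, independent of all parameters, that provably lie in $\theta \rto \xi$ and $\xi \rto \theta$.

We relativize to a consistent oracle $g : \omega \to \pow\pow\omega$ by composing the two interpretations, as Michael Rathjen and Andrew Swan do for Lifschitz realizability~\cite{RS}. For $\theta \subseteq \omega$ let $t_\theta$ be the name $\{(n,\emptyset) \mid n \in \theta\}$. Put
\[
  D_g := \{(n, t_\theta) \mid n \in \Or_g\,\theta\},
  \qquad
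  j_g\,\varphi :\liff \some{t \in D_g} (\emptyset \in t \lthen \varphi).
\]
By the recursion theorem there are programs, independent of $g$, which witness that $\Or_g$ is monotone, inflationary and idempotent. Hence $\sem{j_g\,\varphi} \simeq \bigcup_\theta \Or_g\theta \times (\theta \rto \sem{\varphi}) \simeq \Or_g\sem{\varphi}$, and one program realizes that $j_g$ is a modality, for all~$g$.

We define \defemph{realizability relative to $g$} by $\sem{\varphi}_g := \sem{\varphi^{j_g}}$. It satisfies~\eqref{eq:clauses} with $\Or = \Or_g$, as well as
\begin{equation}
  \label{eq:closed}
  \Or_g \sem{\varphi}_g \simeq \sem{\varphi}_g .
\end{equation}
The bounded quantifiers over $a$ are given, up to $\simeq$, by $\bigcap_c (a(c) \rto \sem{\varphi(c)}_g)$ and $\Or_g(\bigcup_c a(c) \times \sem{\varphi(c)}_g)$. Each theorem of $\IZF$ is realized by a program independent of~$g$. For the empty oracle we have $\sem{\varphi}_g \simeq \sem{\varphi}$.

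\subsection{Truth is realizability}
\label{sec:truth}

In this subsection we assume that $j$ satisfies \axC{} and \axR, and show that $V$ is a realizability model built over~$V^j$.

\begin{lemma}
  \label{lem:witness}\leavevmode
  \begin{enumerate}
  \item For every set $s$, the class $\{x \mid x \in^j s\}$ modulo $=^j$ is represented by a set $Q_s$, which is a sheaf.
  \item If the formula $\chi(x)$ is stable and invariant, then $\some{x} \chi(x)$ is stable.
  \item The relation $\in^j$ admits induction and recursion for all invariant formulas.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Call $K \subseteq s$ \emph{coherent} when $j(K \text{ is inhabited})$ and its elements are pairwise $=^j$-equal. In that case $\bigcup K =^j y$ for every $y \in K$, and hence $\bigcup K \in^j s$. Conversely, if $x \in^j s$ then $\{y \in s \mid y =^j x\}$ is coherent, and its union is $=^j$-equal to~$x$. So we let $Q_s$ be the set of unions of coherent subsets, modulo $=^j$. It is separated. Given a dense $p$ and $h : p \to Q_s$, the set of those $y \in s$ for which $p$ holds and $y$ represents the value of $h$ is coherent, and the class of its union extends~$h$. Thus $Q_s$ is a sheaf.

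  For the second claim, Collection gives a set $s$ of elements satisfying $\chi$, which is inhabited if $\some{x} \chi(x)$. Suppose $j(\some{x} \chi(x))$. Then $j(Q_s \text{ is inhabited})$, so by \axR{} there is $x \in^j s$. It satisfies $\chi$ by stability and invariance.

  For the third claim let $s$ be transitive. The accessible part of $\in^j$ on $Q_s$ is stable by Theorem~\ref{thm:lfp}. It contains the class of every $x \in s$, by $\in$-induction: if $y \in^j x$ then $j(\some{x' \in x} y =^j x')$, so $y$ is accessible by the induction hypothesis and stability. By stability again, all of $Q_s$ is accessible. Every set belongs to a transitive $s$, and $y \in^j x \in^j s$ implies $y \in^j s$. So induction and recursion on the sets $Q_s$ give induction and recursion on the universe.
\end{proof}

Write $b \prec a$ when $(n,b) \in^j a$ for some $n \in \omega$. This relation is contained in the transitive closure of $\in^j$, so we may define an invariant class function by the recursion
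\[
  \val\,a := \{\val\,b \mid b \prec a\}.
\]
This is like the evaluation of names in forcing, with the true natural numbers in the role of the generic filter. In the rest of the subsection ``name'' means a name in the sense of~$V^j$.

\begin{lemma}
  \label{lem:onto}
  Every set is the value of a name.
\end{lemma}

\begin{proof}
  We proceed by $\in$-induction on $X$. By the induction hypothesis and Collection there is a set $B$ of names whose values are exactly the elements of~$X$. Take a cover $q : \sum_n S_n \to B$, and let $a := \{(n, q(n,s)) \mid n \in \omega,\ s \in S_n\}$. This is a name, and $X \subseteq \val\,a$. Conversely, suppose $n \in \omega$ and $(n,b) \in^j a$. Since $=^j$ agrees with equality on $\omega$, we have $j(\some{s \in S_n} q(n,s) =^j b)$. By Lemma~\ref{lem:basic} there is such an $s$, and so $\val\,b = \val\,q(n,s) \in X$.
\end{proof}

A subset $\theta$ of $\omega$ in $V^j$ is $=^j$-equal to exactly one element of $\Theta$, namely $\{n \in \omega \mid n \in^j \theta\}$, and we identify the two. A complete oracle $U$, regarded as the function $n \mapsto \{\xi \in \Theta \mid U\,n\,\xi\}$, is then a consistent oracle $u$ in~$V^j$. The primitive recursive functions of $V^j$ agree on $\omega$ with those of $V$, by induction on their defining equations. So by Lemma~\ref{lem:absolute} the operations $\times$, $+$, $\rto$ and $\Or_u$ of $V^j$ are those of Section~\ref{sec:sums}.

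\begin{theorem}
  \label{thm:truth}
  For each formula $\varphi$, $\IZF$ proves the following. If $j$ satisfies \axC{} and \axR, $U$ is a complete oracle, and $a_1, \ldots, a_k$ are names in $V^j$, then
  \[
    \varphi(\val\,a_1, \ldots, \val\,a_k)
    \;\liff\;
    \some{n \in \omega} \bigl(n \in \sem{\varphi(a_1, \ldots, a_k)}_u\bigr)^j .
  \]
\end{theorem}

\begin{proof}
  Let $[\varphi] \in \Theta$ be the set $\sem{\varphi}_u$ as computed in $V^j$, and read $a(c)$ likewise, so that $c \prec a \liff \inh{a(c)}$. We have to show that $\varphi(\val\,\vec a) \liff \inh{[\varphi(\vec a)]}$.

  By Lemma~\ref{lem:witness}, unions over names computed in $V^j$ are actual unions, and the same is clear for intersections. Hence the sets $[\varphi]$ satisfy~\eqref{eq:clauses} and~\eqref{eq:closed} with $\Or = \Or_U$. Sets related by $\simeq$ are inhabited simultaneously, and so are $\theta$ and $\Or_U\theta$. Furthermore, for any invariant family $\theta_c \in \Theta$ indexed by names,
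  \begin{equation}
    \label{eq:class}
    \bigl(\all{c} \inh{\theta_c} \lthen \inh{[\chi(c)]}\bigr)
    \;\liff\;
    \bigl\lVert \textstyle\bigcap_c (\theta_c \rto [\chi(c)]) \bigr\rVert .
  \end{equation}
  This is proved in the same way as~\eqref{eq:complete}. The oracle $\some{c} n \in \theta_c \land \zeta = [\chi(c)]$ is now stable by Lemma~\ref{lem:witness}, and~\eqref{eq:closed} removes~$\Or_U$.

  We first show, by $\prec$-induction on $a$, that $\val\,a = \val\,b \liff \inh{[a = b]}$ for all names~$b$. For $c \prec a$ the induction hypothesis gives
  \[
    \val\,c \in \val\,b
    \;\liff\; \some{d} \inh{b(d)} \land \inh{[c = d]}
    \;\liff\; \inh{[c \in b]} .
  \]
  Since $[c = d] \simeq [d = c]$, it also gives $\val\,d \in \val\,a \liff \inh{[d \in a]}$ for every name~$d$. Thus $\val\,a = \val\,b$ is equivalent to
  \[
    (\all{c} \inh{a(c)} \lthen \inh{[c \in b]}) \land (\all{d} \inh{b(d)} \lthen \inh{[d \in a]}),
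  \]
  and by~\eqref{eq:class} to $\inh{[a = b]}$. The first of the two displays now settles membership for all names.

  We continue by induction on $\varphi$. The cases $\land$, $\lor$ and $\bot$ are immediate from the clauses, and $\exists$ follows from its clause and Lemma~\ref{lem:onto}. For implication we use~\eqref{eq:class} with constant families. Finally, by Lemma~\ref{lem:onto} and the induction hypothesis, $\all{x} \chi(x)$ is equivalent to $\all{c} \inh{[\chi(c)]}$. By~\eqref{eq:class} with $\theta_c = \{0\}$, this holds precisely when $\bigcap_c [\chi(c)]$ is inhabited.
\end{proof}

\subsection{Soundness and completeness}

It remains to realize the axioms. We drop the assumptions of Section~\ref{sec:truth}, and names are again those of~$V$.

\begin{proposition}
  \label{prop:sound}
  Let $\psi$ be a sentence. There is a program that, provably in $\IZF + \psi$, realizes ``some modality $k$ satisfies \axC, \axR{} and $\psi^k$'' relative to every consistent oracle. For the empty oracle, \axT{} may be added.
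\end{proposition}

\begin{proof}
  Let $g$ be consistent, so that $\Or_g\theta$ is inhabited precisely when $\theta$ is. We say that a formula with parameters is \emph{realized} when its set of realizers is inhabited. A formula is \emph{uniform} when one program realizes all of its realized instances. None of the programs below depends on~$g$.

  \emph{The modality.} Put $D := \{(0, t_\theta) \mid \theta \subseteq \omega \text{ inhabited}\}$ and $k\,\varphi :\liff \some{t \in D} (\emptyset \in t \lthen \varphi)$. As $\sem{\emptyset \in t_\theta}_g \simeq \Or_g\theta$, if $k\,\varphi$ is realized then so is~$\varphi$. If $\varphi$ is realized, then $\theta := \sem{\varphi}_g$ and~\eqref{eq:closed} give a realizer of $k\,\varphi$ that does not depend on the parameters. So $k\,\varphi$ is uniform, and is realized precisely when $\varphi$ is. Consequently constant programs realize the modality laws for~$k$. They also realize
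  \begin{equation}
    \label{eq:ip}
    k(\some{x} \varphi) \lthen \some{x} k\,\varphi
    \qquad\text{and}\qquad
    k(\some{x \in S} \varphi) \lthen \some{x \in S} k\,\varphi,
  \end{equation}
  the latter for names $S$ all of whose elements have the form $(0,c)$.

  \emph{Regularity.} We argue inside the model. If $S$ is a sheaf and $k(S \text{ is inhabited})$, then by~\eqref{eq:ip} there is $x$ for which $x \in S$ is dense. The map from this proposition to $S$ with value $x$ extends to an element of~$S$.

  \emph{Covering.} For a set $c$ and a name $a$ define recursively $\hat c := \{(0, \hat d) \mid d \in c\}$ and $a^\circ := \{b^\circ \mid (n,b) \in a\}$. Then $\hat c^{\,\circ} = c$. By induction on names, if $a = b$ is realized then $a^\circ = b^\circ$. Hence $\hat c = \hat d$ is realized only when $c = d$, in which case the program for reflexivity realizes it.

  Given a name $X$, put $S_n := \{(0, \hat c) \mid (n,c) \in X\}$. By the previous paragraph one program realizes that $S_n$ is separated. Inside the model, a separated set that satisfies the second implication of~\eqref{eq:ip} is a sheaf. Indeed, given a dense $p$ and $h : p \to S_n$, we get $x \in S_n$ with $k(p \land h = x)$, and then $p$ implies $h = x$.

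  Let $\bar n$ and $\mathsf{op}(a,b)$ be McCarty's names for numerals and ordered pairs. The name $\{(n, \mathsf{op}(\bar n, S_n)) \mid n \in \omega\}$ is a sequence of sheaves, and
  \[
    q := \{(n, \mathsf{op}(\mathsf{op}(\bar n, \hat c), c)) \mid (n,c) \in X\}
  \]
  is a surjection from its sum onto~$X$. It is single-valued because $\hat c = \hat d$ is realized only when $c = d$. That it is total, maps into $X$ and is onto is realized by programs that pass on the number~$n$. These programs do not depend on $X$, so \axC{} is realized.

  \emph{The sentence $\psi$.} We claim that $\chi^k(\vec a)$ is realized if, and only if, $\chi(\vec a^{\,\circ})$. Every $\chi^k$ is provably $k$-stable, hence uniform. For uniform formulas, being realized commutes with $\land$, $\lthen$, and bounded and unbounded $\forall$. By consistency of $g$ it commutes with $\bot$, $\lor$, and bounded and unbounded $\exists$, and it is unaffected by~$k$. The claim follows for $\in^k$ and $=^k$ by induction on names. It then follows for all $\chi$ by induction on formulas, because $a \mapsto a^\circ$ is onto. Since $\psi$ holds and $\psi^k$ is uniform, a fixed program realizes~$\psi^k$.

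  \emph{Church's thesis.} Let $g$ be empty, and suppose $r$ realizes
  \[
    \all{n \in \omega} \all{x} \bigl(k\,\varphi(n,x) \lthen \some{m \in \omega} \chi(x,m)\bigr).
  \]
  Apply $r$ to $n$ and then to the fixed realizer of $k\,\varphi$. Whenever $\varphi(\bar n, x)$ is realized, this computes a number $m$ and a realizer of $\chi(x, \bar m)$, neither of which depends on~$x$. From $r$ we compute an index $e$ of the map $n \mapsto m$. A realizer of $e \cdot n = m$ is found by running the computation, as in McCarty's verification of Church's thesis~\cite{mccarty}. So from $r$ we compute a realizer of
  \[
    \some{e \in \omega} \all{n \in \omega} \all{x} \bigl(k\,\varphi(n,x) \lthen \some{m \in \omega} e \cdot n = m \land \chi(x,m)\bigr).
  \]
  To obtain \axT{} for a solvable $G$, let $\tilde x := \{m \in \omega \mid k(m \in x)\}$, and take $\varphi(n,x) := (\tilde x \in G\,n)$ and $\chi(x,m) := (m \in \tilde x)$.
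\end{proof}

\begin{theorem}
  \label{thm:completeness}
  Let $\varphi$ and $\psi$ be sentences of set theory, and let $j$ range over modalities.
  \begin{enumerate}
  \item $\IZF + \some{j} (\axC \land \axR \land \psi^j)$ proves $\varphi$ if, and only if, there is a program that, provably in $\IZF + \psi$, realizes $\varphi$ relative to every consistent oracle.
  \item $\IZF + \some{j} (\axC \land \axR \land \axT \land \psi^j)$ proves $\varphi$ if, and only if, there is a program that, provably in $\IZF + \psi$, realizes~$\varphi$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  From left to right, combine Proposition~\ref{prop:sound} with the soundness of realizability for $\IZF$.

  For the converse let $p$ be such a program, and argue in the theory on the left. Let $U$ be a complete oracle, which in the second case we take to be empty. The theorems of $\IZF + \psi$ hold in $V^j$, and $u$ is consistent there. So $p \cdot 0 \in \sem{\varphi}_u$ holds in~$V^j$. By Corollary~\ref{cor:markov} the computation $p \cdot 0$ halts, with a value $n \in \omega$ such that $(n \in \sem{\varphi}_u)^j$. Theorem~\ref{thm:truth} gives~$\varphi$.
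\end{proof}

Let $\mathsf{KR}$ be the sentence ``some modality satisfies \axC, \axR{} and \axT''. We obtain the set-theoretic form of Troelstra's theorem.

\begin{corollary}
  For every sentence $\varphi$,
  \[
    \IZF + \mathsf{KR} \vdash \varphi
    \qquad\text{if, and only if,}\qquad
    \IZF \vdash \some{n} n \in \sem{\varphi}.
  \]
\end{corollary}

\begin{proof}
  Take $\psi := \top$ in Theorem~\ref{thm:completeness}. If $\IZF$ proves that a realizer exists, then it proves this of a specific numeral, by its numerical existence property~\cite{beeson}.
\end{proof}

By Proposition~\ref{prop:unique} the modality in $\mathsf{KR}$ is unique. So the ground universe $V^j$ is definable without parameters in its realizability model, even when it is not classical.

\begin{example}
  Let $\psi$ be excluded middle. For a modality with $\bot$ stable, $\psi^j$ says that $j = \neg\neg$. Hence \axC{} and \axR{} for double negation axiomatize the sentences that some program realizes relative to every consistent oracle, provably in $\mathsf{ZF}$. Adding \axT{} does the same for realizability without oracles.

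  We may also include in $\psi$ the statement that a given program realizes~$\varphi$. It follows that, over a classical universe, a sentence holds in McCarty's model precisely when it is provable from \axC, \axR, \axT{} for double negation and the negative translations of true sentences.
\end{example}

\section{Related and further work}
\label{sec:related}

Martin Hyland~\cite{hyland} embedded the Turing degrees in the modalities of the effective topos. Sori Lee and Jaap van Oosten~\cite{LvO}, Takayuki Kihara~\cite{kihara}, and Danel Ahman and Andrej Bauer~\cite{AB} described all of these modalities, and Jean Abou Samra and David Madore~\cite{ASM} continued the study of their order. That work takes place inside a given realizability topos, whereas Theorem~\ref{thm:recognition} constructs the embedding into one.

Jonas Frey~\cite{frey} characterized realizability toposes intrinsically, as exact completions with a discrete generic object. Wouter Stekelenburg~\cite{stekelenburg} characterized realizability categories over general bases, including effective toposes, by weak genericity together with forms of Church's thesis and uniformity. Our axiom \axC{} is a relative of weak genericity and of Shanin's principle, and \axT{} is a relative of his two other conditions and of Andrew Swan's computable choice~\cite{swan}. What is new is that covering and regularity alone force realizability, and that they capture exactly the subtoposes.

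The idea that impredicativity produces a universal function goes back to Peter Lietz and Thomas Streicher~\cite{LS}, and a universal function is also central to Frey's reconstruction. Lemma~\ref{lem:universal} is in the same spirit. Induction principles like Theorem~\ref{thm:lfp} were verified in realizability models by Martin Hofmann, Jaap van Oosten and Thomas Streicher~\cite{HOS}, and by Swan~\cite{swan}. Here they are derived from the axioms.

The axiomatization of realizability for arithmetic is due to Albert Dragalin and Anne Troelstra, see~\cite{troelstra}. Jaap van Oosten~\cite{oosten-ax} extended it to higher-order arithmetic by means of covering principles, and his work is the closest predecessor of Section~\ref{sec:sets}. We know of no earlier axiomatization for set theory, or for realizability relative to all oracles.

Our arguments use impredicativity, both to form the type of certificates and to interpret set theory in $V^j$, so they do not apply to $\mathsf{CZF}$. They also use the fact that sheafification preserves the natural numbers. It need not preserve Baire space, and we leave open the corresponding characterization for the subtoposes of the Kleene--Vesley topos.

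\section{Conclusion}
\label{sec:conclusion}

A topos whose $\neg\neg$-sheaves are the sets is a universe of oracle computations precisely when each of its objects is covered by countably many classical pieces. Neither programs nor an oracle have to be supplied. The indices of the pieces serve as codes, self-application of codes yields unbounded search and well-founded recursion, and a cover of the type of solvable oracles yields a complete one. Together with regularity and Church's thesis for oracles, the same condition accounts for everything that Kleene realizability can be proved to validate in set theory.

\end{document}
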